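\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand\R{\mathbb{R}}
\newcommand\W{\mathbb{N}_0}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\ze{\mathbf{0}}
\newcommand\bxi{\boldsymbol{\xi}}
\newcommand\btau{\boldsymbol{\tau}}
\newcommand\bom{\boldsymbol{\omega}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\e{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\re{\operatorname{Re}}

\title{On Stein's space--time generalized covariance functions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein obtained explicit formulae for the generalized covariance function
with spectral density $(|\btau|^{2\alpha}+|\bom|^2)^{-\nu}$, a space--time
analogue of the power law model. This note gives a short proof of these
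formulae over their whole parameter range. For small $\nu$ the problem is
to compute a variogram, which takes only gamma and Gaussian integrals.
Every other case, including those with logarithms, is read off from the
analytic continuation of this variogram in $\nu$.
\end{abstract}

\section{Introduction}\label{sec1}

Many spatial processes that are not stationary have stationary increments
of some order, and Matheron's intrinsic random functions
\cite{chiles,matheron} are the standard way to describe them. The basic
isotropic examples have power law generalized covariance functions. Let
$\W=\{0,1,2,\ldots\}$ and, for real $\zeta$ and $x>0$, put
\begin{equation}\label{gamma}
\gamma_\zeta(x)=
\begin{cases}
\Gamma(-\zeta)\,x^{2\zeta}, & \zeta\notin\W,\\[3pt]
\dfrac{2(-1)^{\zeta+1}}{\zeta!}\,x^{2\zeta}\log x, & \zeta\in\W.
\end{cases}
\end{equation}
For $\zeta>0$ this is a generalized covariance function, and $\zeta$
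determines how smooth the process is.

A space--time process needs two smoothness parameters. Building on
\cite{stein2005}, Stein \cite{stein2013} therefore studied the spectral
density
\begin{equation}\label{model}
f(\btau,\bom)=(|\btau|^{2\alpha}+|\bom|^2)^{-\nu},
\qquad (\btau,\bom)\in\R^{d_1}\times\R^{d_2},
\end{equation}
with $\alpha\ge1$. For $\alpha>1$, his main theorem gives the generalized
covariance function as a convergent series in the functions
$\gamma_\zeta$, with separate closed forms where the second lag vanishes.

The proof in \cite{stein2013} differentiates the process until it has a
variogram. That variogram is evaluated with Bessel functions, the
hypergeometric function ${}_1F_2$ and several tabulated integrals. The
result is then integrated back repeatedly, with boundary values supplied
by another calculation. A limiting argument in $\nu$ covers the
exceptional parameters, and the case $\alpha=1$ is quoted from
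\cite{gelfand}.

The proof given here reaches a variogram by lowering $\nu$ instead. The
identity that defines a generalized covariance function is analytic in
$\nu$, so the variogram for small $\nu$ determines the answer for all
$\nu$. Nothing has to be integrated back, and no special function other
than $\Gamma$ and its logarithmic derivative appears. The argument is the
same for all $d_1$ and $d_2$, and it includes $\alpha=1$.

Section~\ref{sec2.1} fixes the terminology and Section~\ref{sec2.2} states
the theorem. Section~\ref{sec3} comments on the method, and the Appendix
contains the complete proof.

The tools are all classical. Continuing a power kernel analytically in its
exponent is the method of Riesz \cite{riesz} and of Gel'fand and Shilov
\cite{gelfand}; Wendland \cite[Chapter~8]{wendland} treats the isotropic
power laws in a similar way. Writing a power as a mixture of exponentials
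is familiar from Schoenberg \cite{schoenberg} and Micchelli
\cite{micchelli}, and such mixtures are used for space--time covariances
by Schlather \cite{schlather}. The series (\ref{phi}) below is the known
expansion of the heat kernel of a power of the Laplacian; see
\cite{barvinsky} and the references there. For $\alpha=2$ and $\nu=1$, the
Fourier transform of (\ref{model}) is the free propagator at a Lifshitz
point, and its power series is given, in dimensional regularization, by
Shpot and Diehl \cite[equation~(12)]{shpot}; see also \cite{frachebourg}.
The polynomial subtracted at the end of the proof has a counterpart in
Stein's limiting argument. What this note contributes is the short route to
the full theorem, for which I know of no earlier proof other than Stein's.

\section{Theoretical results}\label{sec2}

\subsection{Generalized space--time covariance functions}\label{sec2.1}

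Let $d_1,d_2$ be positive integers and $d=d_1+d_2$. Write lags as
$\bz=(\bx,\by)$ and frequencies as $\bxi=(\btau,\bom)$, both in
$\R^{d_1}\times\R^{d_2}$. Real weights $\lambda_1,\ldots,\lambda_n$ at
points $\bz_1,\ldots,\bz_n$ form an authorized linear combination of order
$k$ (ALC-$k$) if $\sum_j\lambda_jP(\bz_j)=0$ for all polynomials $P$ of
degree at most $k$. Put
$L(\bxi)=\sum_j\lambda_j\e^{\ii\bxi'\bz_j}$. A function $G$ is a
generalized covariance function of order $k$ (GC-$k$) with spectral density
$f\ge0$ if, for every ALC-$k$,
\begin{equation}\label{GC}
\sum_{\ell,j=1}^n\lambda_\ell\lambda_jG(\bz_\ell-\bz_j)
=\int_{\R^d}|L(\bxi)|^2f(\bxi)\dd\bxi .
\end{equation}

Two consequences of the definition of an ALC-$k$ will be used. First, the
Taylor coefficients of $L$ at the origin vanish through order $k$, so for
some constant $C$,
\begin{equation}\label{Lbound}
|L(\bxi)|^2\le C\min(1,|\bxi|^{2k+2}).
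\end{equation}
Second, adding to $G$ a polynomial $P$ of degree at most $2k$ does not
change the left side of (\ref{GC}). Indeed, every monomial of
$P(\bz_\ell-\bz_j)$ has degree at most $k$ in $\bz_\ell$ or in $\bz_j$.

\subsection{Main theorem}\label{sec2.2}

Let $\psi=\Gamma'/\Gamma$, and set
\[
\theta=\nu-\frac{d_2}{2},\qquad
\theta'=\theta-\frac{d_1}{2\alpha},\qquad
k_0=\lfloor\alpha\theta'\rfloor,\qquad
c_m=\frac{\pi^{d/2}\,\Gamma\{(d_1+2m)/(2\alpha)\}}{m!\,\Gamma(m+d_1/2)} .
\]
The following result is Theorem~1 of \cite{stein2013}, where $\alpha$ is
called $\alpha_1$. Two conventions that are implicit there are made
explicit here: $\gamma_0$ is given by the logarithmic line of
(\ref{gamma}), and $\tilde G(0,0)=0$.

\begin{theorem}\label{main}
Suppose $\alpha\ge1$ and $\theta'>0$. Then $\tilde G(|\bx|,|\by|)$ is a
GC-$k_0$ with spectral density \eqref{model}, where $\tilde G$ is defined
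as follows. If $\alpha>1$ and $s>0$, it is the absolutely convergent series
\begin{equation}\label{Gseries}
\tilde G(r,s)=\sum_{m=0}^\infty\frac{c_m}{\alpha\Gamma(\nu)}
\Bigl(-\frac{r^2}{4}\Bigr)^m\gamma_{\theta'-m/\alpha}\Bigl(\frac s2\Bigr).
\end{equation}
If $\alpha>1$ and $\alpha\theta'>k_0$, then
\begin{equation}\label{Gaxis}
\tilde G(r,0)=\frac{\pi^{d/2}\Gamma(\theta)}{\Gamma(\nu)\Gamma(\alpha\theta)}
\,\gamma_{\alpha\theta'}\Bigl(\frac r2\Bigr).
\end{equation}
If $\alpha>1$ and $\alpha\theta'=k_0$, then
\begin{equation}\label{Gaxislog}
\begin{split}
\tilde G(r,0)=-\frac{c_{k_0}}{\Gamma(\nu)}\Bigl(-\frac{r^2}{4}\Bigr)^{k_0}
\Bigl\{2\log\frac r2
&+\frac1\alpha\psi\Bigl(\frac{2k_0+d_1}{2\alpha}\Bigr)+\frac1\alpha\psi(1)\\
&-\psi\Bigl(k_0+\frac{d_1}{2}\Bigr)-\psi(k_0+1)\Bigr\}.
\end{split}
\end{equation}
If $\alpha=1$ and $\theta'>k_0$, then
\begin{equation}\label{Giso}
\tilde G(r,s)=-\frac{\pi^{(d+2)/2}}
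{\sin(\pi\theta')\Gamma(\theta'+1)\Gamma(\nu)2^{2\theta'}}
\,(r^2+s^2)^{\theta'} .
\end{equation}
If $\alpha=1$ and $\theta'=k_0$, then
\begin{equation}\label{Gisolog}
\tilde G(r,s)=\frac{(-1)^{k_0+1}\pi^{d/2}}{k_0!\,\Gamma(\nu)2^{2k_0}}
\,(r^2+s^2)^{k_0}\log(r^2+s^2).
\end{equation}
\end{theorem}

All five formulae come from one function. Put
\[
Q(\bxi)=|\btau|^{2\alpha}+|\bom|^2,\qquad
\kappa=\frac{d_1}{2\alpha}+\frac{d_2}{2},
\]
so that $\nu=\theta'+\kappa$ and $f=Q^{-\theta'-\kappa}$. For
$0<\zeta<1/\alpha$, define
\begin{equation}\label{F}
F_\zeta(\bz)=\Gamma(\zeta+\kappa)\int_{\R^d}\{\cos(\bxi'\bz)-1\}
\,Q(\bxi)^{-\zeta-\kappa}\dd\bxi .
\end{equation}
Up to a negative factor, this is the variogram of the model with $\zeta$ in
place of $\theta'$. The Appendix shows that $F_\zeta(\bz)$ extends
meromorphically in $\zeta$, and that the constant term of its Laurent
expansion at $\zeta=\theta'$ is $\Gamma(\nu)\tilde G(|\bx|,|\by|)$ plus a
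polynomial of degree at most $2k_0$.

\section{Discussion}\label{sec3}

The proof accounts for the form of the theorem. Logarithms occur when
$\theta'$ is a pole of $F_\zeta$, and the digamma functions in
(\ref{Gaxislog}) come from taking a constant term at that pole. The order
$k_0$ is the least $k$ for which the strip $0<\re\zeta<(k+1)/\alpha$, where
the variance of every ALC-$k$ is shown to be analytic, contains $\theta'$.
The two closed forms at $s=0$ need no limit $s\downarrow0$ in
(\ref{Gseries}), because the continuation is carried out at each lag
separately.

The hypothesis $\alpha>1$ for the series enters through the bound
(\ref{stirling}), which fails to give convergence when $\alpha<1$. The
$H$-function representation conjectured in \cite{stein2013} for $\alpha<1$
is not part of Theorem~\ref{main} and is not considered here.

\section*{Appendix: Proof of Theorem \ref{main}}

For $\bz=(\bx,\by)$, write $r=|\bx|$, $s=|\by|$, $a=r^2/4$ and $b=s^2/4$.
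Since $F_\zeta(\ze)=0=\tilde G(0,0)$, formulae are needed only for
$\bz\ne\ze$. Put
\[
p=\frac{d_1}{2},\qquad
A(w)=\pi^{d/2}\,\frac{\Gamma\{(w+p)/\alpha\}}{\Gamma(w+p)},
\qquad\text{so that}\qquad c_m=\frac{A(m)}{m!}.
\]

\paragraph{The variogram.}
Let $0<\zeta<1/\alpha$. The calculation uses the gamma and Gaussian
integrals
\begin{equation}\label{basic}
\Gamma(\mu)q^{-\mu}=\int_0^\infty u^{-\mu-1}\e^{-q/u}\dd u,\qquad
\int_{\R^N}\e^{\ii\bxi'\bx-|\bxi|^2/u}\dd\bxi
=(\pi u)^{N/2}\e^{-u|\bx|^2/4}
\end{equation}
for positive $\mu,q,u$, and the gamma integral after one integration by
parts,
\begin{equation}\label{parts}
\int_0^\infty u^{-w-1}(\e^{-qu}-1)\dd u=\Gamma(-w)q^w,
\qquad 0<w<1,\ q\ge0 .
\end{equation}
Because $\cos(\cdot)-1\le0$, Tonelli's theorem allows the integrals to be
taken in any order when (\ref{basic}) is substituted into an integral such
as (\ref{F}). Substituting it with $q=|\bxi|^2$, integrating over $\bxi$
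and applying (\ref{parts}) gives, in any dimension $N$ and for $0<w<1$,
\begin{equation}\label{riesz}
\Gamma\Bigl(w+\frac N2\Bigr)\int_{\R^N}\{\cos(\bxi'\bx)-1\}
\,|\bxi|^{-2w-N}\dd\bxi
=\pi^{N/2}\,\Gamma(-w)\Bigl(\frac{|\bx|^2}{4}\Bigr)^{w}.
\end{equation}
For $\alpha=1$, the case $N=d$ says that
\begin{equation}\label{F1}
F_\zeta(\bz)=\pi^{d/2}\,\Gamma(-\zeta)(a+b)^\zeta .
\end{equation}

Next let $\alpha>1$ and $s=0$. By (\ref{basic}),
\[
\Gamma(\zeta+\kappa)\int_{\R^{d_2}}Q^{-\zeta-\kappa}\dd\bom
=\pi^{d_2/2}\,\Gamma(\zeta+p/\alpha)\,|\btau|^{-2\alpha\zeta-d_1},
\]
so (\ref{riesz}) with $N=d_1$ and $w=\alpha\zeta$ yields
\begin{equation}\label{F2}
F_\zeta(\bz)=\Gamma(-\alpha\zeta)A(\alpha\zeta)\,a^{\alpha\zeta}.
\end{equation}

Finally let $\alpha>1$ and $s>0$. Substitute (\ref{basic}) with $q=Q$ into
(\ref{F}), integrate over $\bom$, and replace $\btau$ by
$u^{1/(2\alpha)}\btau$. The result is
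\begin{equation}\label{mix}
F_\zeta(\bz)=\int_0^\infty u^{-\zeta-1}
\{\phi(u^{1/\alpha}a)\e^{-bu}-\phi(0)\}\dd u,
\end{equation}
where
\begin{equation}\label{phi}
\phi(a)=\pi^{d_2/2}\int_{\R^{d_1}}\cos(\btau'\bx)\,
\e^{-|\btau|^{2\alpha}}\dd\btau
=\frac1\alpha\sum_{m=0}^\infty c_m(-a)^m .
\end{equation}
To verify the series, expand the cosine and integrate term by term, which
is allowed because $\cosh(r|\btau|)\e^{-|\btau|^{2\alpha}}$ is integrable.
In polar coordinates, the $m$th term depends on $\alpha$ only through the
factor
\[
\int_0^\infty\rho^{2m+d_1-1}\e^{-\rho^{2\alpha}}\dd\rho
=\frac{\Gamma\{(m+p)/\alpha\}}{2\alpha}.
\]
At $\alpha=1$ that term is $\pi^{d/2}(-a)^m/m!$ by (\ref{basic}), and
(\ref{phi}) follows. Now insert (\ref{phi}) into (\ref{mix}). The term
$m=0$, taken together with $-\phi(0)$, is evaluated by (\ref{parts}). The
other terms are ordinary gamma integrals, since $m/\alpha>\zeta$. Hence
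\begin{equation}\label{F3}
F_\zeta(\bz)=\frac1\alpha\sum_{m=0}^\infty c_m(-a)^m\,
\Gamma\Bigl(\frac m\alpha-\zeta\Bigr)b^{\zeta-m/\alpha}.
\end{equation}
The interchange is justified by Stirling's formula, which gives, as
$m\to\infty$,
\begin{equation}\label{stirling}
c_ma^m\,\Gamma\Bigl(\frac m\alpha-\sigma\Bigr)b^{\sigma-m/\alpha}
\le\exp\Bigl\{-2\Bigl(1-\frac1\alpha\Bigr)m\log m+O(m)\Bigr\}
\end{equation}
uniformly for $\sigma$ in bounded real intervals. Since
$|\Gamma(w)|\le\Gamma(\re w)$ for $\re w>0$, the same bound shows that on
any bounded set of complex $\zeta$, a tail of (\ref{F3}) is a uniformly
and absolutely convergent series of holomorphic functions. Thus, for each
$\bz$, formulae (\ref{F1}), (\ref{F2}) and (\ref{F3}) extend $F_\zeta(\bz)$
to a meromorphic function on $\re\zeta>0$.

\paragraph{Continuation.}
Fix an ALC-$k_0$. Because $\sum_j\lambda_j=0$, definition (\ref{F}) gives
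\begin{equation}\label{key}
\sum_{\ell,j=1}^n\lambda_\ell\lambda_jF_\zeta(\bz_\ell-\bz_j)
=\Gamma(\zeta+\kappa)\int_{\R^d}|L(\bxi)|^2\,Q(\bxi)^{-\zeta-\kappa}\dd\bxi
\end{equation}
for $0<\zeta<1/\alpha$. Where $Q\le1$, one has $|\bxi|^2\le2Q^{1/\alpha}$,
so (\ref{Lbound}) implies $|L|^2\le C'\min(1,Q^{(k_0+1)/\alpha})$. By
scaling, the set $\{Q\le q\}$ has volume proportional to $q^\kappa$. For
complex $\zeta$, the integral in (\ref{key}) is therefore dominated by a
constant times
\[
\int_0^\infty\min(1,q^{(k_0+1)/\alpha})\,q^{-\re\zeta-1}\dd q ,
\]
which converges locally uniformly in the strip
$0<\re\zeta<(k_0+1)/\alpha$. So the right side of (\ref{key}) is
holomorphic in this strip, and (\ref{key}) holds throughout it as an
identity of meromorphic functions.

The strip contains $\theta'$, because $\alpha\theta'<k_0+1$. Let $F^*(\bz)$
be the constant term in the Laurent expansion of $F_\zeta(\bz)$ at
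$\zeta=\theta'$. Equating constant terms in (\ref{key}) shows that
$F^*/\Gamma(\nu)$ satisfies (\ref{GC}). It remains to check that
$F^*-\Gamma(\nu)\tilde G$ is a polynomial in $\bz$ of degree at most
$2k_0$.

\paragraph{The constant term.}
Let $h\in\W$ and let $g$ be holomorphic near $h$. Since
\[
\Gamma(-w)=-\frac{\pi}{\sin(\pi w)\Gamma(w+1)}
\qquad\text{and}\qquad
\frac{\pi}{\sin(\pi w)}=\frac{(-1)^h}{w-h}+O(|w-h|),
\]
the constant term of $\Gamma(-w)g(w)$ at $w=h$ is
\begin{equation}\label{ct}
\frac{(-1)^{h+1}}{h!}\{g'(h)-\psi(h+1)g(h)\}.
\end{equation}
In particular, the constant term of $\Gamma(-w)x^{2w}$ at a real point $h$
is $\gamma_h(x)$ if $h\notin\W$, and is
$\gamma_h(x)+\psi(h+1)(-x^2)^h/h!$ if $h\in\W$.

For $\alpha=1$, apply this to (\ref{F1}). If $\theta'>k_0$, then
$F^*/\Gamma(\nu)$ is (\ref{Giso}). If $\theta'=k_0$, it is (\ref{Gisolog})
plus a multiple of $(r^2+s^2)^{k_0}$, as required.

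For $\alpha>1$, define
\[
P(\bz)=\frac1\alpha\sum_{\substack{m,h\in\W\\ m/\alpha+h=\theta'}}
c_m\,\frac{\psi(h+1)}{h!}\,(-a)^m(-b)^h .
\]
Each term of this possibly empty sum has
$m+h\le m+\alpha h=\alpha\theta'$, and hence $m+h\le k_0$. So $P$ is a
polynomial in $\bz$ of degree at most $2k_0$, and $P(\ze)=0$ because
$\theta'>0$. For $s>0$, taking constant terms in (\ref{F3}) term by term
gives $F^*=\Gamma(\nu)\tilde G+P$ with $\tilde G$ as in (\ref{Gseries}).

The same relation holds for $s=0$. If $\alpha\theta'>k_0$, no term of $P$
has $h=0$, so $P(\bx,\ze)=0$. Moreover, (\ref{F2}) is then regular at
$\theta'$, and its value there is $\Gamma(\nu)$ times (\ref{Gaxis}),
because $\alpha\theta'+p=\alpha\theta$. If $\alpha\theta'=k_0$, then
$P(\bx,\ze)=c_{k_0}(-a)^{k_0}\psi(1)/\alpha$. The change of variable
$w=\alpha\zeta$ does not affect a constant term, so (\ref{ct}) with
$g(w)=A(w)a^w$ gives
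\[
F^*(\bx,\ze)=-c_{k_0}(-a)^{k_0}\Bigl\{\log a
+\frac1\alpha\psi\Bigl(\frac{k_0+p}{\alpha}\Bigr)
-\psi(k_0+p)-\psi(k_0+1)\Bigr\}.
\]
Subtracting $P(\bx,\ze)$ leaves $\Gamma(\nu)$ times (\ref{Gaxislog}). Thus
$F^*=\Gamma(\nu)\tilde G+P$ on all of $\R^d$, which completes the proof.
\qed

\end{document}
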